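\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}
\notoc

\title{\boldmath Counting Heavy Neutrinos at the FCC-hh\\ in the $U(1)_{B-L}$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Projected FCC-hh searches for heavy neutrinos from a $U(1)_{B-L}$ gauge boson require the neutrinos to decay in a detector. For a 5~TeV $Z'$ and seesaw-sized mixing they end near $m_N=10$~GeV. We show that the FCC-hh sensitivity can be extended to arbitrarily small masses and mixings. The dielectron spectrum just above the $Z'$ peak fixes the gauge coupling, and the peak yield then counts the heavy neutrinos, although the resonance is narrower than the detector resolution. We derive the estimator and its uncertainty analytically from published cross sections and detector parameters. For $m_{Z'}=5$~TeV, $g_{B-L}=0.1$ and 30~ab$^{-1}$, with stated assumptions on systematic errors, three degenerate heavy neutrinos can be excluded at 95\% C.L. for all $m_N<1.6$~TeV. This holds for any flavour structure and any active-sterile mixing, including zero. A single light state can be excluded for $g_{B-L}\geq0.12$. We also bound the yield of every decay search in this production channel, and find that none within 100~m of the beam reaches the seesaw line below about 3.6~GeV at the benchmark.}

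\begin{document}
\maketitle

%======================================================================
\section{Introduction}
%======================================================================
Neutrino masses require physics beyond the Standard Model (SM). Gauging $B-L$~\cite{Davidson,Mohapatra} is an economical way to supply it. Anomaly cancellation calls for three right-handed neutrinos $N_i$, and breaking the symmetry gives them the Majorana masses needed in the seesaw mechanism. The new gauge boson also allows the process $pp\to Z'\to NN$, whose rate does not depend on the small active-sterile mixing $|V|^2\sim m_\nu/m_N$.

Liu, Kulkarni and Deppisch~\cite{LKD} determined the reach of the 100~TeV FCC-hh in this channel for $m_{Z'}=5$~TeV and $g_{B-L}=10^{-2}$ and $0.1$. For mixing with the muon, their prompt and displaced searches cover the seesaw band from about 2~TeV down to 10--20~GeV, and reach $|V|\approx10^{-12}$ at the most favourable masses. Other studies treat tau final states~\cite{Han}, displaced fat jets~\cite{Padhan}, couplings up to $0.15$ in connection with leptogenesis~\cite{LDC}, and forward detectors~\cite{Forward}. All these heavy neutrino searches need the $N$ to decay in an instrumented volume. As the laboratory decay length grows like $|V|^{-2}m_N^{-6}$, they leave open the region of small mass or small mixing.

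The $Z'$ width offers a way around this, in analogy with neutrino counting at LEP~\cite{LEP}. Its dependence on the right-handed neutrinos was discussed in Refs.~\cite{Okada,FP}. Fileviez P\'erez and Plascencia~\cite{FP} stressed that it is independent of the mixing, but did not derive an experimental precision. The difficulty is that for $m_{Z'}=5$~TeV and $g_{B-L}=0.1$ the width is 11~GeV, while the mass resolution is 37~GeV. The peak yield is not enough either, since a larger coupling compensates for a smaller leptonic branching ratio.

A width can also be inferred by comparing on-peak and off-peak rates. Li, Petriello and Quackenbush~\cite{LPQ} did so for a 1.5~TeV $Z'$ with couplings of electroweak strength at the LHC, using mass bins below the peak. The Higgs width method of Caola and Melnikov~\cite{CM} rests on the same principle, and the interference of a $Z'$ with the Drell-Yan continuum is studied in Ref.~\cite{Accomando}.

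Here we turn this known principle into a heavy neutrino search for a weakly coupled, unresolved resonance. We use the region just \emph{above} the peak, where the $B-L$ interference is constructive and the radiative tail of the peak is absent. One weighted event count in this region, together with the peak yield, determines the number of heavy neutrinos to about $\pm0.7$ at the $g_{B-L}=0.1$ benchmark of Ref.~\cite{LKD}. The sensitivity then has no lower boundary in either $m_N$ or $|V|$. The method is indirect, and it does not improve the reach at $g_{B-L}=10^{-2}$. Our calculation is analytic and at leading order, and involves no event simulation.

Section~\ref{sec:model} summarises the model and Section~\ref{sec:setup} lists our inputs. In Section~\ref{sec:decay} we bound the reach of decay searches. The counting method is derived in Section~\ref{sec:count} and its sensitivity in Section~\ref{sec:sens}. Section~\ref{sec:concl} concludes.

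%======================================================================
\section{The $B-L$ gauge model}
\label{sec:model}
%======================================================================
\subsection{Model setup}

We consider the minimal model, in which the SM is extended by the $Z'$, three right-handed neutrinos and a singlet scalar of $B-L$ charge 2. We abbreviate $M=m_{Z'}$ and $g=g_{B-L}$. The gauge interaction is
\begin{equation}
{\cal L}\supset -g\,Z'_\mu\Big(\tfrac13\,\bar q\gamma^\mu q-\bar\ell\gamma^\mu\ell-\bar\nu_L\gamma^\mu\nu_L-\bar\nu_R\gamma^\mu\nu_R\Big),
\end{equation}
summed over flavours. As in Ref.~\cite{LKD}, kinetic mixing is set to zero. We quantify its effect in Section~\ref{sec:sens}.

The $\nu_R$ current is invariant under unitary rotations of the three fields. It therefore stays diagonal and universal in the mass basis, whatever the Yukawa matrices are, up to $O(|V|^2)$ corrections to the rates. The $Z'$ has no two-body decays involving the scalars, because the only cubic vertices with a physical scalar $h_i$ are $Z'Z'h_i$.

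\subsection{Production and decay of heavy neutrinos}

A massless Weyl fermion of charge $z$ contributes $z^2g^2M/24\pi$ to the $Z'$ width. In these units the quarks give 4, the charged leptons 6 and the light neutrinos 3. A heavy Majorana neutrino gives $\beta_i^3$, where $\beta_i^2=1-4m_{N_i}^2/M^2$. Hence
\begin{equation}
\label{eq:width}
\gamma\equiv\frac{\Gamma_{Z'}}{M}=\frac{g^2\,T}{24\pi},\qquad
T=13+n_N,\qquad n_N=\sum_{m_{N_i}<M/2}\beta_i^3 .
\end{equation}
The branching ratios are $2/T$ into $e^+e^-$ and $\beta_i^3/T$ into $N_iN_i$. We omit the known QCD correction $4\alpha_s/\pi\approx0.1$ to $T$. Our aim is to measure $n_N$, the effective number of heavy neutrinos.

The heavy neutrinos decay through their mixing. Below the $W$ mass we use the same approximate proper decay length as Ref.~\cite{LKD}, based on Ref.~\cite{Atre},
\begin{equation}
\label{eq:L0}
L_N^0\approx2.5~\text{cm}\times\left(\frac{10^{-6}}{|V|}\right)^2\left(\frac{100~\text{GeV}}{m_N}\right)^5 .
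\end{equation}

%======================================================================
\section{Analysis setup}
\label{sec:setup}
%======================================================================
\subsection{FCC-hh detector}

We assume $\sqrt s=100$~TeV and 30~ab$^{-1}$. The reference detector has a radius of about 10~m~\cite{CDR}. For electrons we follow the FCC-hh resonance study of Ref.~\cite{Helsens}, which uses $|\eta|<4$, an efficiency of 99\% and
\begin{equation}
\frac{\sigma_E}{E}=\frac{10\%}{\sqrt{E/\text{GeV}}}\oplus1\% .
\end{equation}
For two independently measured electrons with $E\gtrsim1$~TeV, the pair mass $m$ has a resolution $\sigma_m/m\lesssim1.05\%/\sqrt2=0.74\%$.

\subsection{Signal final state}

We use only $pp\to e^+e^-$, with photons recombined with an electron in a cone of size $0.1$. We require $|\cos\theta^*|<0.92$ in the pair rest frame, which retains 88\% of a $1+\cos^2\theta^*$ distribution. The events are classified by
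\begin{equation}
u=1-\frac{M^2}{m^2}
\end{equation}
into the three regions of Table~\ref{tab:regions}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Region & $u$ & $m$ for $M=5$~TeV & Determines\\
\hline
Sideband & $-3<u<-1$ & 2.50--3.54~TeV & normalisation\\
Peak & $|u|<0.05$ & 4.88--5.13~TeV & $M$ and $g^2/T$\\
Tail & $0.05<u<0.25$ & 5.13--5.77~TeV & $g^2$\\
\hline
\end{tabular}
\caption{Regions of the dielectron spectrum used in the analysis.}
\label{tab:regions}
\end{table}

\subsection{Input parameters}
\label{sec:inputs}

Our benchmark is $M=5$~TeV and $g=0.1$, within the LHC limit $g\lesssim0.16$ quoted in Ref.~\cite{LDC}. Ref.~\cite{LKD} finds $\sigma(pp\to Z'\to NN)\approx10^{-2}$~fb for one light state at $g=10^{-2}$ and $T=16$. Scaling with $g^2$ gives
\begin{equation}
\label{eq:xs}
\sigma(pp\to Z')=16~\text{fb},\qquad\sigma(pp\to Z'\to e^+e^-)=2~\text{fb}\times\frac{16}{T}
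\end{equation}
at the benchmark.

Ref.~\cite{Queiroz} provides an independent check. For $T=13$, its Table~III lists dilepton cross sections after loose cuts of 11.3, 13.5 and 1.21~fb at $(M/\text{TeV},g)=(4,0.1)$, $(8,0.4)$ and $(12,0.3)$. We read these as sums over $e$ and $\mu$. Per flavour and rescaled to $g=0.1$, they become
\begin{equation}
\label{eq:xs2}
5.65~\text{fb},\quad0.422~\text{fb},\quad0.067~\text{fb}\qquad\text{at}\qquad M=4,\ 8,\ 12~\text{TeV}.
\end{equation}
Power-law interpolation gives 2.45~fb at 5~TeV, in agreement with Eq.~\eqref{eq:xs}. The exponents in the two intervals are $-3.7$ and $-4.5$. The continuum $d\sigma/d\ln m$ involves the same parton luminosities, so we approximate it locally by $m^{-4}$.

We also need the fraction $f$ of the $q\bar q$ luminosity due to up-type quarks. We adopt $f=7/12$, an up-to-down ratio of 1.4, close to the value of about 1.5 found for high-mass Drell-Yan production at the LHC~\cite{Willis}. This ratio is varied between 1 and 2 in Section~\ref{sec:sens}. Finally, one-loop running to 5~TeV gives $g_2^2=0.398$ and $g_Y^2=0.134$, which we round to $e^2=0.1$ and $\sin^2\theta_W=1/4$.

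These approximations serve to project the size of the uncertainties. An analysis of data would use the full higher-order predictions, whose residual errors we include as systematic effects.

%======================================================================
\section{FCC-hh reach for heavy neutrino decays}
\label{sec:decay}
%======================================================================
We first determine how far decay searches could be pushed. Suppose that all detectors lie within a distance $L_{\max}$ of the beam axis. Their length is unrestricted, so forward detectors are included. A heavy neutrino of transverse momentum $p_T$ decays inside this cylinder with probability
\begin{equation}
1-\exp\left(-\frac{L_{\max}\,m_N}{L_N^0\,p_T}\right)\le\frac{L_{\max}\,m_N}{L_N^0\,p_T}.
\end{equation}
At leading order and for $m_N\ll M$ we have $p_T=\frac12M\sin\theta^*$, independently of the longitudinal boost. With $t=\cos\theta^*$,
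\begin{equation}
\left\langle\frac1{p_T}\right\rangle=\frac2M\int_{-1}^{1}\frac38\,\frac{1+t^2}{\sqrt{1-t^2}}\,dt=\frac{9\pi}{8M}.
\end{equation}
By Eq.~\eqref{eq:xs}, at most $N_{\rm pair}=9\times10^4\,(g/0.1)^2$ pairs are produced at $M=5$~TeV, summed over three generations. For states of mass $m_N$ and mixing at most $|V|$, the number of decays in the cylinder obeys
\begin{equation}
\label{eq:ceiling}
N_{\rm dec}\le\frac{9\pi}{4}\,N_{\rm pair}\frac{L_{\max}m_N}{L_N^0M}
\approx5.1\left(\frac{g}{0.1}\right)^2\frac{L_{\max}}{10~\text{m}}\left(\frac{|V|}{10^{-6}}\right)^2\left(\frac{m_N}{10~\text{GeV}}\right)^6 .
\end{equation}

Even with perfect efficiency and no background, an exclusion needs $N_{\rm dec}\ge3$. On the seesaw line $|V|^2=0.1~\text{eV}/m_N$ this means
\begin{equation}
\label{eq:floor}
m_N\gtrsim5.7~\text{GeV}\times\left(\frac{0.1}{g}\right)^{2/5}\left(\frac{10~\text{m}}{L_{\max}}\right)^{1/5}.
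\end{equation}
The main detector is thus limited to 5.7~GeV for $g=0.1$ and to 14~GeV for $g=10^{-2}$. Instrumenting all space within 100~m of the beam would lower the first value only to 3.6~GeV. A factor of two in the rate or the lifetime moves these numbers by 15\%. The mass reach of Ref.~\cite{LKD} is therefore already within a factor of about two of the best possible in the main detector, and a substantial gain requires a different observable.

%======================================================================
\section{Heavy neutrino counting at the FCC-hh}
\label{sec:count}
%======================================================================
\subsection{The dielectron spectrum}

For $m\gg m_Z$, the amplitude for $q\bar q\to e^+e^-$ with quark chirality $i$ and electron chirality $j$ is proportional to $(1\pm\cos\theta^*)\,G^q_{ij}$, where
\begin{equation}
G^q_{ij}=C^q_{ij}-\frac13\,\frac{\rho}{u+i\gamma},\qquad
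C^q_{ij}=4\,T^3_{q_i}T^3_{e_j}+\frac43\,Y_{q_i}Y_{e_j},\qquad\rho=\frac{g^2}{e^2}.
\end{equation}
Here we used $m^2/(m^2-M^2+i\gamma m^2)=1/(u+i\gamma)$. The SM coefficients $C^q_{ij}$ are listed in Table~\ref{tab:hel}.

\begin{table}[h]
\centering
\begin{tabular}{|l|cccc|cc|}
\hline
 & $LL$ & $LR$ & $RL$ & $RR$ & sum & sum of squares\\
\hline
$9\,C^u_{ij}$ & $-10$ & $-2$ & $-4$ & $-8$ & $-24$ & 184\\
$9\,C^d_{ij}$ & $8$ & $-2$ & $2$ & $4$ & $12$ & 88\\
\hline
\end{tabular}
\caption{SM helicity coefficients for up-type and down-type quarks.}
\label{tab:hel}
\end{table}

Our angular cut is symmetric, so the four chirality combinations have equal weight. Averaging over the quark type gives
\begin{equation}
\sum_{ij}\Big[f|G^u_{ij}|^2+(1-f)|G^d_{ij}|^2\Big]
=\frac{88+96f}{81}+\frac{\frac89(3f-1)\,\rho\,u+\frac49\,\rho^2}{u^2+\gamma^2}.
\end{equation}
We write the selected SM continuum as $dN/d\ln m=2{\cal N}(M/m)^4$. Since $du=2(1-u)\,d\ln m$, the full spectrum is
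\begin{equation}
\label{eq:spec}
\frac{dN}{du}={\cal N}\,(1-u)\left[1+\frac{a\rho\,u+c\rho^2}{u^2+\gamma^2}\right],
\end{equation}
with
\begin{equation}
\label{eq:ac}
a=\frac{9(3f-1)}{11+12f}=\frac38,\qquad c=\frac{9}{22+24f}=\frac14 .
\end{equation}
The interference is constructive for $u>0$. Integrating the Lorentzian and using Eq.~\eqref{eq:width}, the resonant yield is
\begin{equation}
\label{eq:S}
S={\cal N}\,\frac{\pi c\rho^2}{\gamma}=\frac{24\pi^2c}{e^2}\,\frac{{\cal N}\rho}{T}.
\end{equation}
For $13\le T\le16$ this gives $37.0\,\rho\le S/{\cal N}\le45.6\,\rho$.

In the tail region $\gamma^2/u^2$ is below 0.2\% for $g=0.1$ and below 3\% for $g=0.2$, and we drop it. The tail then depends only on $\rho$, whereas the peak depends on $\rho/T$.

\subsection{Radiation and resolution}
\label{sec:rad}

Initial-state radiation does not displace the resonance in $m$. Photons emitted outside the electron cones reduce $m^2$ by a fraction $\Delta$. In the soft approximation this fraction is distributed as $\kappa\Delta^{\kappa-1}$~\cite{KF}, where for our cone size $\kappa=(2\alpha/\pi)\ln(4/0.1^2)=0.03$.

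Below the resonance this produces a radiative tail $dN/du\approx\kappa S/|u|$. It has the same shape as the interference term, and at the benchmark it is three times larger, since $\kappa S/(a\rho{\cal N})\approx3$. Radiative losses cannot move peak events to higher masses, which is why we use $u>0$. There, at small $u$, a term $u^{-k}$ of the spectrum with $k=1,2$ becomes
\begin{equation}
\int_0^\infty\frac{\kappa\Delta^{\kappa-1}\,d\Delta}{(u+\Delta)^k}=u^{-k}\times u^\kappa\,\frac{\Gamma(1+\kappa)\Gamma(k-\kappa)}{\Gamma(k)} .
\end{equation}
The correction factor is smallest for $k=2$ and $u=0.05$, where it equals 0.89. The fraction of resonant events that stays in the peak region is $0.05^\kappa=0.91$. For the projection we apply a common factor of 0.88 to all terms.

The tail region starts 2.6\% above $M$, which is $3.5\,\sigma_m$. A Gaussian response moves a fraction $2\times10^{-4}$ of the peak into it, and we treat the uncertainty of this leakage below. Smearing also multiplies $u^{-k}$ by $1+k(k+1)\sigma_u^2/2u^2+\dots$, where $\sigma_u\approx0.015$ is measurable from the core of the peak. This enhances the signal, and we take no credit for it.

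The total efficiency is $0.88\times0.99^2\times0.88=0.76$. Eqs.~\eqref{eq:xs}, \eqref{eq:xs2} and \eqref{eq:S} then give, after rounding down,
\begin{equation}
\label{eq:N}
{\cal N}=1.2\times10^4,\quad2.1\times10^3,\quad3.3\times10^2\qquad\text{for}\qquad M=5,\ 8,\ 12~\text{TeV}.
\end{equation}
At the benchmark with $T=16$ there are $4.4\times10^4$ resonant events. The tail region contains about 2040 continuum events, 630 from the interference and 430 from the squared $Z'$ amplitude.

\subsection{The number of heavy neutrinos}

The signal is concentrated near the peak, so we weight each tail event by $1/u$ and define
\begin{equation}
X=\frac1{\cal N}\sum_{\rm tail}\frac1u,\qquad J_k=\int_{0.05}^{0.25}\frac{1-u}{u^k}\,du .
\end{equation}
The integrals are
\begin{equation}
J_1=\ln5-0.2=1.409,\quad J_2=16-\ln5=14.39,\quad J_3=176,\quad J_4=2453 .
\end{equation}
For Poisson-distributed events, a weighted sum has a mean given by the integral of the weight over the spectrum, and a variance given by the integral of its square. From Eq.~\eqref{eq:spec},
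\begin{align}
\label{eq:mean}
\langle X\rangle&=B+I+R, & B&=J_1,\qquad I=a\rho J_2,\qquad R=c\rho^2J_3,\\
\text{Var}\,X&=W/{\cal N}, & W&=J_2+a\rho J_3+c\rho^2J_4 .
\end{align}

The normalisation is fixed by the sideband, which contains $6{\cal N}$ events up to a calculable $Z'$ correction of $-2\%$ at the benchmark. Solving Eq.~\eqref{eq:mean} for $\rho$ and Eq.~\eqref{eq:S} for $T$, we obtain the estimator
\begin{equation}
\label{eq:est}
\hat n_N=\frac{24\pi^2c}{e^2}\,\frac{{\cal N}\hat\rho}{S}-13,\qquad
\hat\rho=\frac{\sqrt{a^2J_2^2+4cJ_3(X-J_1)}-aJ_2}{2cJ_3}.
\end{equation}
It requires no prior knowledge of $g$ and no information on how, or whether, the heavy neutrinos decay.

We treat $S$ as directly measured. The fraction of the Lorentzian inside the peak region, 97\% at the benchmark, decreases with $\gamma$. A hypothesis with larger $T$ therefore needs a slightly larger $\rho$ to match a given peak count than Eq.~\eqref{eq:S} implies. Neglecting this understates the separation between hypotheses.

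%======================================================================
\section{Sensitivity}
\label{sec:sens}
%======================================================================
We now propagate the uncertainties to $\hat T=13+\hat n_N$. Let
\begin{equation}
D=\frac{d\langle X\rangle}{d\ln\rho}=I+2R .
\end{equation}
Suppose that the true continuum, interference and resonant terms differ from the assumed ones by fractions $\delta_B$, $\delta_I$ and $\delta_R$. Let $\delta X$ be any further shift of $X$, and $\delta_S$ any further fractional shift of $S$. Then $\delta\ln\hat\rho=(\delta X+B\delta_B+I\delta_I+R\delta_R)/D$ and $\delta\ln S=\delta_R+\delta_S$, so
\begin{equation}
\label{eq:master}
\delta\ln\hat T=\frac{\delta X+B\,\delta_B+I\,\delta_I-(I+R)\,\delta_R}{D}-\delta_S .
\end{equation}
An error in ${\cal N}$ corresponds to $\delta_B=\delta_I=\delta_R$ and has the coefficient $(B-R)/D$. The three regions are statistically independent, which gives the relative statistical error
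\begin{equation}
\label{eq:stat}
\sigma_{\rm stat}^2=\frac{W+\frac16(B-R)^2}{{\cal N}D^2}+\frac1S .
\end{equation}
In the last term we use the smallest value, $S=37.0\,\rho{\cal N}$. At the benchmark $\rho=0.1$, $I=0.540$, $R=0.440$, $D=1.420$ and $W=27.1$, so that $\sigma_{\rm stat}=3.4\%$.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|c|c|c|}
\hline
Source & Assumed size & Coefficient in $\delta\ln\hat T$ & Benchmark\\
\hline
Extrapolation from the sideband & 1\% & $(B-R)/D$ & 0.68\%\\
Both $Z'$ terms relative to continuum & 3\% & $R/D$ & 0.93\%\\
Interference term alone & 2\% & $I/D$ & 0.76\%\\
Up-type fraction $f$ & 0.01 & $(4I+\frac23R)/D$ & 1.73\%\\
Peak position in $u$ & $4\times10^{-4}$ & $(a\rho J_3+2c\rho^2J_4)/D$ & 0.53\%\\
Fraction of peak leaking into tail & $2\times10^{-4}$ & $20\,S/({\cal N}D)$ & 1.28\%\\
Extraction of the resonant yield & 0.5\% & 1 & 0.50\%\\
\hline
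Total $\sigma_{\rm sys}$ & & & 2.66\%\\
\hline
\end{tabular}
\caption{Systematic uncertainties, added in quadrature. The coefficients, given up to a sign, follow from Eq.~\eqref{eq:master}. The sizes are assumptions.}
\label{tab:sys}
\end{table}

The systematic effects are collected in Table~\ref{tab:sys}. The first three rows represent the parton luminosity slope, missing higher orders and the subtraction of smooth backgrounds such as $\gamma\gamma\to e^+e^-$, $t\bar t$ and $WW$. The next three are obtained as follows.
\begin{itemize}
\item By Eq.~\eqref{eq:ac}, a shift of $f$ gives $\delta_I=\frac{10}3\delta f$ and $\delta_R=-\frac23\delta f$. Our choice $\delta f=0.01$ corresponds to 4\% on the up-to-down luminosity ratio.
\item An error in the peak position displaces the $Z'$ terms by at most $\delta u$. Differentiating them gives $|\delta X|\le(a\rho J_3+2c\rho^2J_4)|\delta u|$. Our choice corresponds to 1~GeV at 5~TeV, about five times the statistical error of the peak position. An overall energy scale cancels in $u$.
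\item A peak event mismeasured into the tail has weight at most $1/0.05=20$. We use this bound together with the largest value, $S=45.6\,\rho{\cal N}$. Unmodelled upward leakage raises $\hat n_N$. It could therefore mimic heavy neutrinos, but it cannot cause a false exclusion.
\end{itemize}

The largest higher-order effects mostly cancel. QCD corrections at fixed $m$ are common to the three terms and are absorbed in ${\cal N}$. The leading electroweak Sudakov logarithms depend only on the external fermions, and suppress the rate by a factor $w$ for each $SU(2)_L$ doublet line. Weighting the four columns of Table~\ref{tab:hel} by $(w^2,w,w,1)$ gives
\begin{equation}
(\delta_B,\delta_I,\delta_R)=\left(\tfrac{2220}{1728},\ \tfrac{102}{108},\ 1\right)\delta\ln w .
\end{equation}
The sideband normalisation subtracts $\delta_B$ from all three entries. At the benchmark this leaves only $\delta\ln\hat T=0.07\,\delta\ln w$.

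To turn the precision into a reach, we compare a model $(g,n_N)$ with the model that has no accessible heavy neutrinos and the \emph{same peak yield}. By Eq.~\eqref{eq:S} the latter has $\rho$ replaced by $(1-x)\rho$, where $x=n_N/(13+n_N)$. The two predictions for $X$ differ by $Ix+R(2x-x^2)=Dx-Rx^2$. The tail contains several hundred events or more in all cases considered, so we use Gaussian statistics. The expected significance for excluding the heavy neutrinos is then
\begin{equation}
\label{eq:Z}
Z=\frac{x-(R/D)\,x^2}{\sqrt{\sigma_{\rm stat}^2+\sigma_{\rm sys}^2}} .
\end{equation}
We require $Z\ge1.96$, the median 95\% $CL_s$ criterion in the Gaussian limit, and denote the corresponding value of $n_N$ by $n_{95}$. A set of $k$ degenerate heavy neutrinos, with $k>n_{95}$, is then probed for
\begin{equation}
\label{eq:reach}
0\le m_N<\frac M2\sqrt{1-\left(\frac{n_{95}}{k}\right)^{2/3}}\qquad\text{and any mixing.}
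\end{equation}
Since $n_N$ decreases with each mass, the same holds for non-degenerate states that all lie in this range.

\begin{table}[t]
\centering
\small
\begin{tabular}{|cc|ccc|cc|ccc|c|}
\hline
 & & & & & & & \multicolumn{3}{c|}{$Z$ for $n_N=$} & \\
$M$ [TeV] & $g$ & $I$ & $R$ & $W$ & $\sigma_{\rm stat}$ & $\sigma_{\rm sys}$ & 1 & 2 & 3 & $n_{95}$\\
\hline
5 & 0.08 & 0.345 & 0.180 & 21.1 & 6.0\% & 3.5\% & 1.0 & 1.9 & 2.6 & 2.14\\
5 & 0.10 & 0.540 & 0.440 & 27.1 & 3.4\% & 2.7\% & 1.6 & 3.0 & 4.1 & 1.24\\
5 & 0.12 & 0.777 & 0.912 & 36.6 & 2.2\% & 2.3\% & 2.2 & 4.1 & 5.6 & 0.87\\
5 & 0.15 & 1.21 & 2.23 & 60.3 & 1.3\% & 2.0\% & 2.9 & 5.3 & 7.4 & 0.64\\
\hline
8 & 0.20 & 2.16 & 7.04 & 139 & 1.7\% & 1.8\% & 2.8 & 5.0 & 6.9 & 0.69\\
12 & 0.20 & 2.16 & 7.04 & 139 & 4.3\% & 1.8\% & 1.5 & 2.7 & 3.7 & 1.38\\
\hline
\end{tabular}
\caption{Sensitivity of the FCC-hh with 30~ab$^{-1}$ in the dielectron channel, from Eqs.~\eqref{eq:N}, \eqref{eq:stat} and \eqref{eq:Z}. The significances and $n_{95}$ include the systematic errors of Table~\ref{tab:sys}.}
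\label{tab:res}
\end{table}

The results are shown in Table~\ref{tab:res}. At the benchmark, three light heavy neutrinos can be excluded at $4.1\sigma$, and the 95\% C.L. reach covers all $m_N<1.6$~TeV. Two states, the minimum needed to explain the oscillation data, give $3.0\sigma$ and are covered up to 1.3~TeV. A single light state, with the other two above $M/2$, gives $2.1\sigma$ with statistical errors alone and $1.6\sigma$ with our systematic errors. It passes the criterion for $g=0.12$, where the reach is 0.7~TeV, and for $g=0.15$ the reach is 1.2~TeV. The method also works for heavier resonances. For $M=12$~TeV and $g=0.2$, three states are covered up to 3.8~TeV.

This should be compared with the boundaries $m_N\gtrsim10$~GeV and $|V|\gtrsim10^{-12}$ of Ref.~\cite{LKD}, and with the general bound in Eq.~\eqref{eq:ceiling}. As an example, take three states with $m_N=3$~GeV on the seesaw line at the benchmark. At most 0.13 of them are expected to decay within 10~m of the beam during the whole run, yet the counting measurement tests this scenario at $4.1\sigma$. The significance is the same for pure tau mixing and for stable states.

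The benchmark result survives large changes of the inputs. Re-evaluating the formulae for $n_N=3$, the significance of 4.1 becomes:
\begin{itemize}
\item 3.7 for $f=1/2$ and 4.4 for $f=2/3$, at fixed peak yield;
\item 3.2 if all event rates are halved;
\item 2.8 if every systematic error is doubled;
\item 2.3 if the leakage uncertainty is raised to $10^{-3}$;
\item 2.5 if the tail region is moved to $0.1<u<0.3$ and the leakage error is dropped. This region starts $7\sigma_m$ above the peak and has $J_{1,\dots,4}=0.899,\ 5.57,\ 37.8,\ 277$.
\end{itemize}
The upward tail of the calorimeter response is the assumption that most needs a detector study. The last variation shows that the exclusion of three states does not rely on controlling it close to the peak.

Finally, a small kinetic mixing changes the charges to $(B-L)+\xi Y$. To first order the SM part of $T$ becomes $13+16\xi$, because $\sum(B-L)Y=8$ over the SM Weyl fermions. Each $Z'$ amplitude is multiplied by $1+\xi(3Y_{q_i}-Y_{e_j})$. With Table~\ref{tab:hel} this gives $\delta_I=\frac{103}{36}\xi$ and $\delta_R=\frac{11}4\xi$. At the benchmark Eq.~\eqref{eq:master} then yields
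\begin{equation}
\delta\hat n_N=(16-0.81\,T)\,\xi,\qquad|\delta\hat n_N|\le5.5\,|\xi| .
\end{equation}
A loop-induced value $|\xi|\sim10^{-2}$ is negligible, whereas $|\xi|\gtrsim0.1$ would have to be fitted as a further parameter.

%======================================================================
\section{Conclusion}
\label{sec:concl}
%======================================================================
Searches for heavy neutrino decays lose sensitivity quickly at small mass or mixing. For a 5~TeV $B-L$ gauge boson with $g_{B-L}=0.1$, we found that no search for $Z'\to NN$ followed by a decay in the main FCC-hh detector can follow the seesaw line below about 6~GeV.

The remaining region can be covered by counting the heavy neutrinos in the dielectron spectrum. At this benchmark the estimator in Eq.~\eqref{eq:est} determines $13+n_N$ with a statistical error of 3.4\%, and with a total error of 4.3\% under the assumptions of Table~\ref{tab:sys}. This probes three heavy neutrinos for all masses below 1.6~TeV, and two below 1.3~TeV, regardless of their mixing, flavour and lifetime. For $g_{B-L}\ge0.12$ a single light state is enough.

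The method needs $g_{B-L}\gtrsim0.08$ at 5~TeV, so at weaker coupling the searches of Ref.~\cite{LKD} remain the relevant ones. It measures the non-SM width of the $Z'$, which in the minimal model is due to the heavy neutrinos alone. In a model with further $Z'$ decay channels the upper limit on $n_N$ still holds, but an excess would not identify its source. Nor does the method measure the mixing or establish the Majorana nature, for which observed decays are needed. Used together with decay searches, it would show whether the $Z'$ produces more heavy neutrinos than the detector sees.

\begin{thebibliography}{99}

\bibitem{Davidson}
A.~Davidson, Phys. Rev. D {\bf 20} (1979) 776.

\bibitem{Mohapatra}
R.~N.~Mohapatra and R.~E.~Marshak, Phys. Rev. Lett. {\bf 44} (1980) 1316.

\bibitem{LKD}
W.~Liu, S.~Kulkarni and F.~F.~Deppisch, \emph{Heavy neutrinos at the FCC-hh in the $U(1)_{B-L}$ model}, arXiv:2202.07310.

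\bibitem{Han}
C.~Han, T.~Li and C.-Y.~Yao, \emph{Searching for heavy neutrino in terms of tau lepton at future hadron collider}, arXiv:2103.03548.

\bibitem{Padhan}
R.~Padhan, M.~Mitra, S.~Kulkarni and F.~F.~Deppisch, \emph{Displaced fat-jets and tracks to probe boosted right-handed neutrinos in the $U(1)_{B-L}$ model}, arXiv:2203.06114.

\bibitem{LDC}
W.~Liu, F.~F.~Deppisch and Z.~Chen, \emph{Testing leptogenesis and seesaw in the $B-L$ model using long-lived particle searches}, arXiv:2312.11165.

\bibitem{Forward}
ShivaSankar K.A., S.~Das, A.~Das and S.~Mandal, \emph{Forward searches for heavy neutrinos and $Z'$ bosons at FCC-hh}, arXiv:2606.25951.

\bibitem{LEP}
ALEPH, DELPHI, L3, OPAL and SLD collaborations, \emph{Precision electroweak measurements on the $Z$ resonance}, Phys. Rept. {\bf 427} (2006) 257.

\bibitem{Okada}
N.~Okada and N.~Papapietro, \emph{R-parity conserving minimal SUSY $B-L$ model}, arXiv:1603.01769.

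\bibitem{FP}
P.~Fileviez P\'erez and A.~D.~Plascencia, \emph{Probing the nature of neutrinos with a new force}, arXiv:2005.04235.

\bibitem{LPQ}
Y.~Li, F.~Petriello and S.~Quackenbush, \emph{Reconstructing a $Z'$ Lagrangian using the LHC and low-energy data}, arXiv:0906.4132.

\bibitem{CM}
F.~Caola and K.~Melnikov, \emph{Constraining the Higgs boson width with $ZZ$ production at the LHC}, arXiv:1307.4935.

\bibitem{Accomando}
E.~Accomando et al., \emph{$Z'$ at the LHC: interference and finite width effects in Drell-Yan}, arXiv:1304.6700.

\bibitem{Atre}
A.~Atre, T.~Han, S.~Pascoli and B.~Zhang, \emph{The search for heavy Majorana neutrinos}, arXiv:0901.3589.

\bibitem{CDR}
FCC collaboration, A.~Abada et al., \emph{FCC-hh: The Hadron Collider}, Eur. Phys. J. ST {\bf 228} (2019) 755.

\bibitem{Helsens}
C.~Helsens, D.~Jamin, M.~L.~Mangano, T.~G.~Rizzo and M.~Selvaggi, \emph{Heavy resonances at energy-frontier hadron colliders}, arXiv:1902.11217.

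\bibitem{Queiroz}
F.~S.~Queiroz, J.~Zamora-Saa, R.~C.~Silva and Y.~M.~Oviedo-Torres, \emph{Can the FCC-hh prove the $B-L$ gauge symmetry?}, arXiv:2601.00082.

\bibitem{Willis}
C.~Willis et al., \emph{A new method for reducing PDF uncertainties in the high-mass Drell-Yan spectrum}, arXiv:1809.09481.

\bibitem{KF}
E.~A.~Kuraev and V.~S.~Fadin, Sov. J. Nucl. Phys. {\bf 41} (1985) 466.

\end{thebibliography}
\end{document}
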